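\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\hW}{\widehat W}
\newcommand{\hB}{\widehat B}
\newcommand{\hbW}{\widehat{\mathbf{W}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the convergence of\\ multi-dimensional quantized $SDE$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pag\`es and Sellami proved that the $ODE$'s driven by componentwise stationary quantizations of a Brownian motion converge to the Stratonovich $SDE$ in the H\"older rough path distance. We derive their theorem from one pathwise inequality: the rough path distance between the Brownian motion and its quantization is at most their ordinary H\"older distance, times a random factor whose moments are bounded uniformly over all quantizations. For optimal product quantizers, almost sure convergence follows along $\lfloor e^{n^r}\rfloor$ for every $r>0$, instead of $r>\frac23$. The known rates improve as well.
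\end{abstract}

\section{Introduction}

Functional quantization replaces a stochastic process by a random choice among finitely many deterministic paths. For the Brownian motion, the best quadratic error attainable with $N$ paths has order $(\log N)^{-1/2}$, and the usual quantizers attaining this order are \emph{stationary}: each path is the mean of the Brownian trajectories that it represents \cite{LP02}. To quantize a diffusion, it is natural to solve its equation along each of these paths. Luschgy and Pag\`es \cite{LP06} analysed this scheme for a class of diffusions which reduce to additive noise.

In \cite{PS}, Pag\`es and Sellami established its convergence in any dimension. By the continuity of the It\^o map, the problem is to show that the quantized paths converge in H\"older norm together with their L\'evy areas. Their proof constructs a Wiener integral with respect to a quantizer, uses a tightness argument for the paths, and runs a two-parameter chaining argument for the areas. The almost sure statement also requires Karhunen-Lo\`eve expansions of the stochastic integrals, properties of the optimal bit allocation, the distortion mismatch theorem of \cite{GLP}, and a case by case choice of exponents.

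Two other methods are close to this problem. The martingale proof of the Wong-Zakai theorem \cite{FV05,CV} uses increasing $\sigma$-fields, and those generated by successive quantizers are not nested. The distance bounds of \cite{RX} concern Gaussian approximations. Cass, dos Reis and Salkeld \cite{CRS} obtained nearly optimal rough path rates for other quantizers, which they build on the Schauder basis.

Our purpose is to give a short proof of the theorem of \cite{PS}. Let $\hW$ be a componentwise stationary quantization of a Brownian motion $W$. We show that, for $q>2$ and $0<\theta<\frac12-\frac1q$,
\begin{equation}\label{intro}
\rho_q(\bW,\hbW)\;\le\; Z\,[W-\hW]_{1/q}\;\le\; Z'\,|W-\hW|_{L^2}^{\theta}\qquad a.s.
\end{equation}
Here $\rho_q$ is the rough path distance, $[\,\cdot\,]_{1/q}$ is the H\"older semi-norm, and all moments of $Z$ and $Z'$ are bounded independently of $\hW$. The second inequality is an interpolation. For the first one, we write the error on an area in terms of integrals of the error on one component against \emph{another} component. By independence, the integrand may be divided by its own random H\"older semi-norm, and one estimate for integrands in the unit ball is then enough. Both modes of convergence follow from (\ref{intro}), and none of the tools listed above for \cite{PS} is needed.

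Several ingredients come from earlier work. Transferring H\"older bounds by Jensen's inequality is the device of \cite{FV05,PS}. The splitting of the area error into two integrals appears in \cite[\S5]{PS}. The Brownian case of Lemma~\ref{area} is a form of the estimate of Diehl, Oberhauser and Riedel \cite[\S2]{DOR} for the area between a Brownian motion and a deterministic path; we include a direct proof. What we add is the normalization leading to (\ref{intro}), and an elementary pathwise bound on the quantization error, Theorem~\ref{paths}$(b)$.

Section~2 recalls the quantizers and Section~3 states the theorem. Sections~4 and~5, on the paths and on the areas, contain the whole proof. The rest is not needed for it: Section~6 gives rates and treats fully optimal quantizers, and the Appendix shows that two restrictions used in \cite{PS}, but not repeated in the wording of its main theorem, cannot be dropped.

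\bigskip
\noindent{\sc Notations:} $\bullet$ The time interval is $[0,1]$, which is no restriction by scaling. We write $|\cdot|_{L^m}$ for the norm of $L^m([0,1],dt)$ and $\|\cdot\|_p$ for that of $L^p(\P)$.

\noindent $\bullet$ For a path $x$, set $x_{s,t}=x_t-x_s$. For a family $(A_{s,t})$, set $[A]_\gamma=\sup_{s<t}|A_{s,t}|/(t-s)^\gamma$. Thus $[x]_\gamma$ is the $\gamma$-H\"older semi-norm of $x$.

\noindent $\bullet$ A nonnegative random variable attached to a quantization is \emph{moderate} if, for each $p<\infty$, its $L^p(\P)$-norm has a finite bound which does not depend on the quantization. Sums, products and positive powers of moderate variables are moderate. The letter $Z$ denotes a moderate variable and $c,C$ denote positive constants. They may change from line to line.

\section{Background on functional quantization}

\subsection{Stationary quantizations}

Let $B$ be a scalar Brownian motion and $\Gamma$ a finite subset of $L^2([0,1])$. The quantization $\hB$ induced by $\Gamma$ is the nearest neighbour projection of $B$ onto $\Gamma$. It is \emph{stationary} if $\hB=\E(B\,|\,\hB)$. Each value of $\hB$ is then of the form $\E(B\,|\,A)$ with $\P(A)>0$. Since $h\mapsto\E(\mathbf 1_A\int h\,dB)$ is a bounded linear form on $L^2([0,1])$, this value is an absolutely continuous path, null at $0$, with a square integrable derivative.

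Let $W=(W^1,\dots,W^d)$ be a standard Brownian motion. As in \cite[\S2.2]{PS}, quantization is performed component by component: a \emph{stationary quantization of $W$} is a process $\hW=(\hW^1,\dots,\hW^d)$ in which each $\hW^i$ is a stationary quantization of $W^i$. We set
\[
R=W-\hW,\qquad \Delta=|R|_{L^2},
\]
and write $\Delta_N$ when $\hW=\hW^N$. The quadratic quantization error is $\|\Delta\|_2$.

\subsection{Product and optimal quantizations}

The Karhunen-Lo\`eve expansion of $B$ is
\[
B=\sum_{k\ge1}\sqrt{\lambda_k}\,\xi_k\,e_k,\qquad
\lambda_k=\frac1{\pi^2(k-\frac12)^2},\qquad e_k(t)=\sqrt2\,\sin\big(\pi(k-\tfrac12)t\big),
\]
where $(e_k)$ is an orthonormal basis and the $\xi_k$ are independent ${\cal N}(0;1)$ variables. A \emph{product quantization} replaces each $\xi_k$ by its projection $\widehat\xi_k$ onto the optimal quadratic $N_k$-point grid of ${\cal N}(0;1)$, with $N_k=1$ for all large $k$. This grid is unique, hence symmetric, and it is $\{0\}$ when $N_k=1$.

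An \emph{optimal product quantization at level $N$} minimizes the quadratic error under the constraint $\prod_kN_k\le N$. An \emph{optimal quantization at level $N$} minimizes it over all $\Gamma$ with at most $N$ points. In dimension $d$, each component is quantized at level $\lfloor N^{1/d}\rfloor$. Product quantizations and optimal quantizations are stationary, and both optimal families satisfy (see \cite{LP02})
\begin{equation}\label{rate}
\|\Delta_N\|_2=O\big((\log N)^{-1/2}\big).
\end{equation}

\section{Quantized $SDE$'s and rough paths}

\subsection{The Stratonovich equation and the It\^o map}

Add the components $W^0_t=\hW^0_t=t$, so that $R^0=0$. With time as the $0^{th}$ coordinate of the state, a diffusion with drift and time dependent coefficients takes the form
\begin{equation}\label{sde}
dX_t=f(X_t)\circ dW_t,\qquad X_0=x_0 .
\end{equation}
The enhanced paths $\bW$ and $\hbW$ have first levels $W_{s,t}$ and $\hW_{s,t}$, and second levels
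\[
\bW^{2,ij}_{s,t}=\int_s^tW^i_{s,u}\circ dW^j_u,\qquad
\hbW^{2,ij}_{s,t}=\int_s^t\hW^i_{s,u}\,d\hW^j_u,\qquad 0\le i,j\le d .
\]
The $\frac1q$-H\"older distance between enhanced paths is
\[
\rho_q(\mathbf x,\mathbf y)=[\mathbf x^1-\mathbf y^1]_{1/q}+[\mathbf x^2-\mathbf y^2]_{2/q}.
\]
Like \cite{PS}, we take from rough path theory the universal limit theorem of Lyons \cite{Lyo}, in its versions for unbounded vector fields \cite{Lej09,FV10,Lej12}.

\begin{Theorem}\label{ULT}
Let $\alpha\in(0,1]$ and $q\in(2,2+\alpha)$. Let $f$ be of class ${\cal C}^2$ with a bounded first differential. Assume either that its second differential is $\alpha$-H\"older, or that $f\cdot\nabla f$ is bounded and has an $\alpha$-H\"older differential.

Then, for almost every $\omega$, the rough equation $dx=f(x)\,d\mathbf y$ started at $x_0$ has a unique solution $\bX(\omega)$ for $\mathbf y=\bW(\omega)$, and its path is the solution $X(\omega)$ of (\ref{sde}). The It\^o map $\mathbf y\mapsto\mathbf x$ on geometric rough paths is $\rho_q$-continuous at $\bW(\omega)$.
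\end{Theorem}

The assumptions on $f$ enter our proof only through this conclusion.

\subsection{The quantized equation and the main result}

Given a stationary quantization $\hW^N$, let $\widetilde X^N$ solve
\[
d\widetilde X^N_t=f(\widetilde X^N_t)\,d\hW^N_t,\qquad \widetilde X^N_0=x_0 .
\]
This is one $ODE$ for each value of $\hW^N$. The enhanced path $\widetilde\bX^N$, made of $\widetilde X^N$ and its iterated integrals, is the image of $\hbW^N$ under the It\^o map.

\begin{Theorem}\label{main}
Let $f$ and $q$ be as in Theorem~\ref{ULT}.

\smallskip\noindent $(a)$ For every sequence $(\hW^N)$ of stationary quantizations of $W$ with $\|\Delta_N\|_2\to0$,
\[
\rho_q(\widetilde\bX^N,\bX)\stackrel{\P}{\longrightarrow}0 .
\]
$(b)$ If $\hW^N$ is an optimal product quantization at level $N$, then for every $r>0$,
\[
\rho_q\big(\widetilde\bX^{\lfloor e^{n^r}\rfloor},\bX\big)\stackrel{a.s.}{\longrightarrow}0\qquad\mbox{as } n\to\infty .
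\]
\end{Theorem}

\noindent{\bf Remark.} With $r>\frac23$, this is the main theorem of \cite[\S3.2]{PS}. There, the almost sure claim is worded without naming the quantizers, and is deduced from a rate proved for optimal product quantizations. It is false for arbitrary convergent sequences, and $(a)$ is false if the components are quantized jointly (see the Appendix). Proposition~\ref{optimal} extends $(b)$ to optimal quantizations, the other family considered in \cite{PS}.

\section{Convergence of the paths in H\"older semi-norm}

\begin{Theorem}\label{paths}
$(a)$ Let $0<\gamma<\frac12$ and $0<\theta<\frac12-\gamma$. Every stationary quantization satisfies $[R]_\gamma\le Z\Delta^\theta$, with $Z$ moderate.

\smallskip\noindent $(b)$ There is one $a.s.$ finite random variable $\Xi$ such that every product quantization satisfies $\Delta\le\Xi\,\|\Delta\|_2^{1/4}$.
\end{Theorem}

We begin with a classical interpolation inequality.

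\begin{Lemma}\label{interp}
Let $0<\gamma<\beta\le1$, $m\ge1$ and $\theta=\frac{\beta-\gamma}{\beta+1/m}$. Every $\beta$-H\"older path $x$ null at $0$ satisfies $[x]_\gamma\le4\,[x]_\beta^{1-\theta}\,|x|_{L^m}^\theta$.
\end{Lemma}

\begin{proof}
We may assume $x\ne0$. Define $h\in(0,1]$ by $h^{\beta+1/m}=|x|_{L^m}/[x]_\beta$. Averaging over an interval of length $h$ containing $t$ gives
$|x_t|\le[x]_\beta h^\beta+|x|_{L^m}h^{-1/m}=2[x]_\beta h^\beta$.
Use this bound when $t-s>h$, and $|x_{s,t}|\le[x]_\beta(t-s)^\beta$ otherwise. In both cases $|x_{s,t}|/(t-s)^\gamma\le4[x]_\beta h^{\beta-\gamma}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{paths}]
$(a)$ For $\beta<\frac12$, the variable $[W^i]_\beta$ has moments of all orders by Kolmogorov's criterion. Stationarity gives $[\hW^i]_\beta\le\E([W^i]_\beta\,|\,\hW^i)$. By Jensen's inequality,
\begin{equation}\label{holder}
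[W^i]_\beta,\quad[\hW^i]_\beta\quad\mbox{and}\quad[R]_\beta\quad\mbox{are moderate.}
\end{equation}
Apply Lemma~\ref{interp} to $R$ with $m=2$. As $\beta$ ranges over $(\gamma,\frac12)$, $\theta$ ranges over $(0,\frac12-\gamma)$.

\smallskip\noindent
$(b)$ Let $\xi$ be ${\cal N}(0;1)$, let $\phi$ be the distance to one of its optimal grids, and let $\delta=\|\phi(\xi)\|_2\le1$. The function $\phi$ is $1$-Lipschitz, so $\phi(0)\le\E\phi(\xi)+\E|\xi|\le2$ and $h:=\phi(x)/2\le1+|x|/2$. Consider the interval of length $h$ which starts at $x$ and runs in the direction of the origin. Its points $y$ satisfy $\phi(y)\ge h$ and $|y|\le\max(|x|,1)$. Hence $\delta^2\ge c\,h^3e^{-x^2/2}$, and
\[
\phi(x)^2\le C\,\delta^{4/3}e^{x^2/3}\le C\,\delta^{1/2}e^{x^2/3}.
\]
Apply this to the $k^{th}$ coordinate $\xi^i_k$ of $W^i$, for which $\lambda_k\delta^2\le\|\Delta\|_2^2$. We get
\[
\Delta^2=\sum_{i,k}\lambda_k(\xi^i_k-\widehat\xi^i_k)^2\le C\,\|\Delta\|_2^{1/2}\sum_{i,k}\lambda_k^{3/4}e^{(\xi^i_k)^2/3}.
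\]
The last series does not involve the quantization and has finite expectation.
\end{proof}

\section{Convergence of the enhanced paths for the $\rho_q$-distance}

\begin{Theorem}\label{key}
Let $q>2$. Every stationary quantization satisfies
\[
\rho_q(\bW,\hbW)\le Z\,[R]_{1/q}\qquad a.s.,
\]
with $Z$ moderate.
\end{Theorem}

Set $\gamma=\frac1q$ and $J(Y,V)_{s,t}=\int_s^tY_{s,u}\,dV_u$. Each integral below is the limit in probability of its left-point Riemann sums, and we take versions continuous in $(s,t)$.

\begin{Lemma}\label{area}
Let $B$ be a scalar Brownian motion and $\hB$ a stationary quantization of $B$. Let $Y$ be a real process independent of $B$ with $[Y]_\gamma\le1$. Then, for every $p\in[1,\infty)$,
\[
\big\|[J(Y,\hB)]_{2\gamma}\big\|_p\le\big\|[J(Y,B)]_{2\gamma}\big\|_p\le C_{p,\gamma}.
\]
\end{Lemma}

\begin{proof}
Write $J=J(Y,B)$, an It\^o integral in the filtration generated by $B$ and the whole path of $Y$. By independence, $\E(B_t\,|\,Y,\hB)=\hB_t$. Conditioning the Riemann sums, which converge to $J_{s,t}$ in $L^2(\P)$, we obtain $J(Y,\hB)_{s,t}=\E(J_{s,t}\,|\,Y,\hB)$. Taking the supremum over rational $s<t$ gives $[J(Y,\hB)]_{2\gamma}\le\E([J]_{2\gamma}\,|\,Y,\hB)$, and the first inequality follows from Jensen's.

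For the second one we may assume $p(\frac12-\gamma)>1$. For $h=2^{-n}$, $n\ge0$, and $a\in\{0,h,\dots,1-h\}$, set
\[
M_{h,a}=h^{-2\gamma}\sup\big\{|J_{a,t}|:\ a\le t\le(a+2h)\wedge1\big\},\qquad M=\sup_{h,a}M_{h,a}.
\]
Since $|Y_{a,u}|\le(u-a)^\gamma$, the Burkholder-Davis-Gundy inequality gives $\|M_{h,a}\|_p\le C_ph^{1/2-\gamma}$. Therefore
\[
\E M^p\le C_p^p\sum_{n\ge0}2^n\,2^{-np(1/2-\gamma)}<\infty .
\]
Given $s<t$, choose $h=2^{-n}$ with $h/2<t-s\le h$, and let $a=h\lfloor s/h\rfloor$. Then $s,t\in[a,a+2h]$ and
\[
|J_{s,t}|=|J_{a,t}-J_{a,s}-Y_{a,s}B_{s,t}|\le(2M+[B]_\gamma)\,h^{2\gamma}.
\]
Thus $[J]_{2\gamma}\le4M+2[B]_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
The first level of $\rho_q(\bW,\hbW)$ is $[R]_\gamma$. On the diagonal of the second level,
\[
\bW^{2,ii}_{s,t}-\hbW^{2,ii}_{s,t}=\tfrac12R^i_{s,t}\big(W^i_{s,t}+\hW^i_{s,t}\big),
\]
whose $2\gamma$-semi-norm is at most $Z[R]_\gamma$ by (\ref{holder}).

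For $i\ne j$ there is no Stratonovich correction, so the difference is $J(R^i,W^j)+J(\hW^i,R^j)$. Integrate the second term by parts:
\[
\bW^{2,ij}_{s,t}-\hbW^{2,ij}_{s,t}=J(R^i,W^j)_{s,t}-J(R^j,\hW^i)_{s,t}+\hW^i_{s,t}R^j_{s,t}.
\]
Now write $R^i=[R^i]_\gamma\,Y^i$, with $Y^i=0$ if $R^i=0$. Then
\[
\big[\bW^{2,ij}-\hbW^{2,ij}\big]_{2\gamma}\le[R]_\gamma\Big([J(Y^i,W^j)]_{2\gamma}+[J(Y^j,\hW^i)]_{2\gamma}+[\hW^i]_\gamma\Big).
\]
Each $Y^i$ satisfies $[Y^i]_\gamma\le1$ and is a function of $W^i$ alone, hence is independent of the other components. So the last factor is moderate by Lemma~\ref{area} and (\ref{holder}). When the integrator is time, the lemma is replaced by $|\int_s^tY_{s,u}\,du|\le(t-s)^{2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\theta\in(0,\frac12-\frac1q)$. Theorems~\ref{key} and~\ref{paths}$(a)$ give
\begin{equation}\label{final}
\rho_q(\bW,\hbW^N)\le Z_N\,\Delta_N^\theta,\qquad\mbox{with }\ \sup_N\|Z_N\|_p<\infty\ \mbox{ for all }p<\infty .
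\end{equation}
$(a)$ The right-hand side tends to $0$ in probability. Every subsequence thus has a further subsequence along which it tends to $0$ almost surely, and Theorem~\ref{ULT} applies along it.

\smallskip\noindent
$(b)$ Let $N(n)=\lfloor e^{n^r}\rfloor$. By Theorem~\ref{paths}$(b)$ and (\ref{rate}), $\Delta_{N(n)}=O(n^{-r/8})$ almost surely. For $p>8/(r\theta)$ we have $\E\sum_n\big(n^{-r\theta/8}Z_{N(n)}\big)^p<\infty$, so $n^{-r\theta/8}Z_{N(n)}\to0$ almost surely. By (\ref{final}), $\rho_q(\bW,\hbW^{N(n)})\to0$ almost surely, and Theorem~\ref{ULT} concludes the proof.
\end{proof}

\section{Complements: rates and optimal quantizers}

The proof of Theorem~\ref{main}$(b)$ works whenever $\Delta_{N(n)}$ decays almost surely like some power of $n$. For example, it covers every stationary sequence satisfying (\ref{rate}) when $r>1$, because $\sum_nn^{\varepsilon}\Delta_{N(n)}^2$ then has finite expectation for small $\varepsilon>0$. We make no claim for such general sequences when $r\le1$.

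\subsection{Rates of convergence}

\begin{Proposition}\label{rates}
Let $q>2$ and $p\in(0,\infty)$.

\smallskip\noindent $(a)$ If $0<\theta<\min(\frac12-\frac1q,\frac2p)$, every stationary quantization satisfies $\|\rho_q(\bW,\hbW)\|_p\le C\|\Delta\|_2^\theta$.

\smallskip\noindent $(b)$ For optimal product quantizations, every $\varepsilon>0$ and every $r>\frac23$,
\begin{align*}
\big\|\rho_q(\bW,\hbW^N)\big\|_p&=O\Big((\log N)^{-\frac32\min\left(\frac13(1-\frac2q),\,\frac1p\right)+\varepsilon}\Big),\\
\rho_q\big(\bW,\hbW^{\lfloor e^{n^r}\rfloor}\big)&=O\Big(n^{-(\frac32r-1)\frac{q-2}{3q}+\varepsilon}\Big)\qquad a.s.
\end{align*}
\end{Proposition}

In \cite[\S\S4--5]{PS}, the factor $\frac13$ is $\frac15$ for the paths, $\frac27$ for the areas and $\frac17$ for $\rho_q$, and the almost sure rate has $7q$ in place of $3q$. All these estimates therefore follow from $(b)$.

\begin{proof}
$(a)$ Apply H\"older's inequality to (\ref{final}).

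\smallskip\noindent
$(b)$ The variables $\eta^i_k=\xi^i_k-\widehat\xi^i_k$ are independent and symmetric. Condition on their absolute values, which determine $\Delta$. Since $R^i_t=\sum_k\sqrt{\lambda_k}\,\eta^i_k\,e_k(t)$ and $|e_k|\le\sqrt2$, Khintchine's inequality gives $\|R_t/\Delta\|_m\le C_m$ for all $t$ and all $m<\infty$. Hence $|R|_{L^m}/\Delta$ is moderate for every $m$. Lemma~\ref{interp} with $m$ large and Theorem~\ref{key} now yield
\[
\rho_q(\bW,\hbW)\le Z\Delta^\theta\qquad\mbox{for every }\theta\in\big(0,1-\tfrac2q\big).
\]
Here, and only here, we use the distortion mismatch theorem \cite{GLP}: the optimal quadratic $N_k$-point grid of ${\cal N}(0;1)$ has $L^s$-error at most $C_s/N_k$ for $2\le s<3$. Its $L^2$-error is at least $c/N_k$ by Zador's theorem \cite{GL}. By Minkowski's inequality,
\[
\|\Delta\|_s^2\le\sum_{i,k}\lambda_k\|\eta^i_k\|_s^2\le C\|\Delta\|_2^2 .
\]
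If $\theta<\min(1-\frac2q,\frac3p)$, choose $s\in[2,3)$ with $s>p\theta$. Then $\|Z\Delta^\theta\|_p\le C\|\Delta\|_2^\theta$, and (\ref{rate}) gives the first estimate. The second follows from the first, with $p=\frac{3q}{q-2}$, by the Borel-Cantelli lemma.
\end{proof}

\subsection{Optimal quantizers}

The next argument is a variant of the micro-macro inequalities of \cite{GLP}, combined with a bound on small balls around random centres as in \cite{Der}.

\begin{Proposition}\label{optimal}
Optimal quantizations satisfy $\Delta_N=O((\log N)^{-1/2})$ almost surely. Consequently, Theorem~\ref{main}$(b)$ holds for them too, for every $r>0$.
\end{Proposition}

\begin{proof}
It suffices to treat one component $B$. All norms are those of $L^2([0,1])$. Fix $x=\sum_k\sqrt{\lambda_k}\,x_ke_k$ with $\sum_{k\le L}x_k^2=O(L)$. Almost every Brownian path has this property, by the law of large numbers. Let $\Gamma$ be an optimal quantizer at level $N$, which has exactly $N$ points, and let $\varepsilon=\min(1,\frac13\dist(x,\Gamma))$. We may assume $\varepsilon>0$.

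Some $a\in\Gamma$ has a Voronoi cell $V_a$ with $\E(|B-x|^2\mathbf 1_{\{B\in V_a\}})\le\E|B-x|^2/N$. The set $\Gamma'=(\Gamma\setminus\{a\})\cup\{x\}$ satisfies, for every $y$,
\[
\dist(y,\Gamma')^2\le\dist(y,\Gamma)^2+|y-x|^2\mathbf 1_{\{y\in V_a\}}-3\varepsilon^2\mathbf 1_{\{|y-x|\le\varepsilon\}} .
\]
By optimality of $\Gamma$, $\varepsilon^2\,\P(|B-x|\le\varepsilon)\le C_x/N$.

The truncation $x^L$ of $x$ after $L$ terms satisfies $|x-x^L|^2\le C_x/L$. So $|x-x^L|\le\varepsilon/2$ for some $L\le C_x\varepsilon^{-2}$. The Cameron-Martin inequality for symmetric sets and the small ball estimate $\P(|B|\le\varepsilon)\ge e^{-C\varepsilon^{-2}}$ (see \cite{LS} for both) give
\[
\P(|B-x|\le\varepsilon)\ge e^{-\frac12\sum_{k\le L}x_k^2}\,\P(|B|\le\varepsilon/2)\ge e^{-C_x\varepsilon^{-2}} .
\]
Comparing the two bounds yields $\varepsilon^2=O(1/\log N)$.
\end{proof}

\section*{Appendix: Two necessary restrictions}

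Let $\kappa=\sqrt{2/\pi}$. Let $\overline W^n$ be the product quantization with $N_k=n$ for $k\le n$ and $N_k=1$ for $k>n$. Its quadratic error tends to $0$. Sums over $k$ below run over $n<k\le2n$.

\medskip
\noindent{\bf A. Quadratic convergence does not imply the almost sure claim.}
Take $d=1$ and $X=W$. For $S\subset\{n+1,\dots,2n\}$, the process
\[
\hW^{n,S}=\overline W^n+\kappa\sum_{k\in S}\sqrt{\lambda_k}\,\sign(\xi_k)\,e_k
\]
is a product quantization whose quadratic error is at most that of $\overline W^n$. For a given $\omega$, let $S_\pm=\{n<k\le 2n:\pm\xi_k(\omega)>0\}$. Almost surely, at $t=\frac1{4n}$,
\[
\hW^{n,S_+}_t-\hW^{n,S_-}_t=\kappa\sum_k\sqrt{\lambda_k}\,e_k(t)\ge\frac\kappa{2\pi}.
\]
List all the $\hW^{n,S}$ by increasing $n$. Repeat terms so that each appears at some index $\lfloor e^{j^r}\rfloor$ and none appears at an index smaller than its size. This sequence converges quadratically, but along these indices it is almost surely not Cauchy for the uniform norm.

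\medskip
\noindent{\bf B. Jointly stationary quantizations need not converge.}
Take $d=2$. We construct nearest neighbour quantizations of $W$ in $L^2([0,1];\R^2)$ which satisfy $\hW=\E(W\,|\,\hW)$ and converge quadratically, but for which $\int_0^1\hW^1d\hW^2$ does not converge in probability to $\int_0^1W^1dW^2$. Theorem~\ref{main}$(a)$ then fails for the system $dX^1=dW^1$, $dX^2=X^1\circ dW^2$.

\smallskip\noindent$\rhd$ \emph{A stationary orbit.}
Let $U=(x_k,y_k)_{n<k\le2n}$, where $x_k=\langle W^1,e_k\rangle$ and $y_k=\langle W^2,e_{k+1}\rangle$. The law of $U$ is invariant under the group $G$ of maps $(x_k,y_k)_k\mapsto(\epsilon_kx_k,\sigma\epsilon_ky_k)_k$, with $\epsilon_k,\sigma\in\{\pm1\}$. Let $v=(a_k,b_k)_k$ minimize the continuous coercive function
\[
D(v)=\E\min_{g\in G}|U-gv|^2 .
\]
Let $w$ be the mean of $U$ on the Voronoi cell of $v$ in the orbit $Gv$. By invariance, the mean on the cell of $gv$ is $gw$, so $D(w)\le D(v)-|v-w|^2$. Hence $w=v$, and $Gv$ is stationary for $U$.

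\smallskip\noindent$\rhd$ \emph{The orbit couples the two components.}
Put $\Sigma_\pm=\sum_k|a_kx_k\pm b_ky_k|$. Since $\max_g\langle U,gv\rangle=\max(\Sigma_+,\Sigma_-)$, we have $\E|U|^2-D(v)=F(v)+H(v)$, where
\begin{align*}
F(v)&=\sum_k\Big(2\kappa\sqrt{\lambda_ka_k^2+\lambda_{k+1}b_k^2}-a_k^2-b_k^2\Big),\\
H(v)&=\E|\Sigma_+-\Sigma_-|=2\,\E\Big|\sum_k\sign(x_ky_k)\min(|a_kx_k|,|b_ky_k|)\Big| .
\end{align*}
In particular we may take $a_k,b_k\ge0$. We always have $F(v)\le\kappa^2\sum_k\lambda_k$. At the point $v^0$ with $a_k=b_k=\kappa\sqrt{\lambda_{k+1}/2}$, we have $F(v^0)\ge\kappa^2\sum_k\lambda_{k+1}$, and $H(v^0)\ge c\,n^{-3/2}$ by Khintchine's inequality. So the minimizer satisfies, for large $n$,
\[
H(v)\ge H(v^0)-\kappa^2\lambda_{n+1}\ge c\,n^{-3/2}.
\]
On the other hand, $H(v)\le2(\sum_ka_kb_k\E|x_ky_k|)^{1/2}\le Cn^{-1}(\sum_ka_kb_k)^{1/2}$. Thus $\sum_ka_kb_k\ge c/n$.

\smallskip\noindent$\rhd$ \emph{The area.}
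Quantize the first $n$ modes of each component by $\overline W^n$, quantize $U$ by $Gv$, and replace the other modes by $0$. These three blocks are orthogonal and independent. The result $\hW$ is therefore a stationary nearest neighbour quantization, with quadratic error at most that of $\overline W^n$. Jointly with $\overline W^n$, it has the law of
\[
\overline W^n+\sum_k\epsilon_k\big(a_ke_k,\ \sigma b_ke_{k+1}\big),
\]
where the signs are uniform, independent, and independent of $\overline W^n$. Let
\[
Q=\int_0^1\hW^1d\hW^2-\int_0^1\overline W^{n,1}d\overline W^{n,2}.
\]
Given $\overline W^n$ and $\sigma$, this is a polynomial of degree at most $2$ in the $\epsilon_k$. Since $\int_0^1e_k\,de_{k+1}=-(2k+1)$, its conditional mean is $-\sigma\sum_k(2k+1)a_kb_k$, which is bounded away from $0$. Such polynomials satisfy Bonami's inequality $\E Q^4\le81(\E Q^2)^2$ \cite[Ch.~9]{OD}. The Paley-Zygmund inequality, applied conditionally, gives $\P(|Q|\ge c)\ge1/324$ for large $n$. But the second integral in $Q$ converges in probability to $\int_0^1W^1dW^2$ by (\ref{final}). The first one therefore does not.

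\end{document}
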